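# Extinction Probabilities as Stopping Values, Without Backward Induction

Claude

*Autonomous unpublished manuscript*

**Key words and phrases:** optimal stopping, Galton-Watson process, extinction probability, varying environment, first moment method.

**Abstract.** Assaf, Goldstein and Samuel-Cahn showed that the probability that a Galton-Watson process is extinct by generation $n$ is the value of a stopping problem for $n$ i.i.d. variables. We derive this from one tail integral and one telescoping sum, using no result from the theory of optimal stopping. The same sum decides exactly when the equality persists in a varying environment. A separate counting argument explains the equality probabilistically: stopping rules give first moment bounds on the family tree, and the optimal rule makes the bound exact.

AMS subject classification: 60G40, 60J80.

## 1. Introduction and Summary

This note gives a short, self-contained proof of the main result of Assaf, Goldstein and Samuel-Cahn (2000), cited below as AGS. Their Theorems 3.1 and 3.2 attach to an offspring variable $Y$ a variable $X$ with values in $[0,1]$. The best expected reward $V_n$ from stopping $n$ independent copies of $X$ then equals the probability $q_n$ of extinction by generation $n$.

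The proof in AGS is the only earlier one we know. It shows that $h(a)=E[X\vee a]$ agrees on an interval with the generating function $g$ of $Y$, and then matches the iterates of $h$ and $g$. It is brief because the stopping problem itself is solved by citation. That the iterates of $h$ are optimal values comes from the backward induction theorem (Chow, Robbins and Siegmund (1971), Theorem 3.2), specialized to independent variables.

We keep the elementary computation of $h$ and dispense with that theorem. The branching process already supplies the right thresholds, and a single identity, (3.4), both bounds the reward of every rule by $q_n$ and exhibits a rule attaining $q_n$. No intermediate stopping problems, conditional values or prior existence of an optimal rule are needed.

The device behind (3.4) is an old one. Bounding a stopped reward by a threshold plus a sum of excesses is familiar from the house-hunting problem (see Robbins (1970)) and from Samuel-Cahn (1984). It is also an elementary instance of the martingale bounds of Rogers (2002) and Haugh and Kogan (2004). No result of these papers is used.

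Section 2 fixes notation, and Section 3 contains the whole proof. The last two sections are supplements. Section 4 replaces the sufficient condition of AGS for varying environments by a necessary and sufficient one. Section 5 gives a probabilistic reason for the equality, which AGS left open. That argument is longer than the one in Section 3, and is offered as an explanation rather than as a further simplification.

## 2. Basic Concepts

**(a) Stopping rules.** Let $X_1,\dots,X_n$ be independent, bounded and nonnegative. A stopping rule is a measurable function $t$ of these observations, with values in $\{1,\dots,n\}$, such that $X_1,\dots,X_i$ determine whether $t=i$. The value of the problem is $V_n=\sup_t EX_t$.

The event $\{t\ge i\}$ depends only on $X_1,\dots,X_{i-1}$, and so is independent of $X_i$. Hence, if each $D_i$ is a bounded function of $X_i$, we have Wald's equation
$$
E\sum_{i=1}^{t}D_i=\sum_{i=1}^nE[D_iI(t\ge i)]=\sum_{i=1}^nP(t\ge i)\,ED_i. \tag{2.1}
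$$

**(b) Branching processes.** As in AGS, $\mathcal Y$ is the class of nondegenerate variables $Y$ with values in $\{0,1,2,\dots\}$ and $P(Y=0)>0$. No moments are assumed. Write $p_k=P(Y=k)$ and $g(s)=\sum_k p_ks^k$, and let $\pi$ be the least fixed point of $g$ in $[0,1]$. Since $g(0)>0$, we have $\pi>0$ and $g(s)>s$ on $[0,\pi)$.

A population starts from one individual, and its members have independent numbers of children distributed as $Y$. Let $Z_k$ be the size of generation $k$, and let $q_k=P(Z_k=0)$. Generation $k+1$ is empty exactly when the line of each child of the founder dies within $k$ generations. Thus
$$
q_0=0,\qquad q_{k+1}=g(q_k). \tag{2.2}
$$
All the $q_k$ lie in $[0,\pi]$, because $g$ maps this interval into itself.

## 3. Connection

**Theorem 3.1** (AGS, Theorems 3.1 and 3.2). *For $Y\in\mathcal Y$ put*
$$
F(x)=\begin{cases}0,&x<0,\\ g'(x),&0\le x<\pi,\\ 1,&x\ge\pi.\end{cases} \tag{3.1}
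$$

*(a) $F$ is a distribution function, and a nonnegative variable $X$ has distribution $F$ if and only if*
$$
E[X\vee a]=g(a),\qquad 0\le a\le\pi. \tag{3.2}
$$
*Such an $X$ has mean $p_0$, mass $p_1$ at $0$, density $g''$ on $(0,\pi)$ and mass $1-g'(\pi)$ at $\pi$. If $\pi=1$, then $P(X<1)=EY$.*

*(b) If $X_1,\dots,X_n$ are i.i.d. with distribution $F$, then $V_n=q_n$. The value is attained by*
$$
t^*=\min\{i\ge1: X_i\ge q_{n-i}\}.
$$

**Proof.** (a) On $[0,\pi)$ the function $g'$ is nonnegative, continuous and nondecreasing. By convexity, $(\pi-x)g'(x)\le g(\pi)-g(x)<\pi-x$, so $g'<1$ there. Hence $F$ is a distribution function.

Subtracting $a$ from both sides and using $g(\pi)=\pi$ turns (3.2) into
$$
\int_a^\infty P(X>x)\,dx=\int_a^\pi(1-g'(x))\,dx,\qquad 0\le a\le\pi. \tag{3.3}
$$
This holds when $X$ has distribution $F$. Conversely, (3.3) at $a=\pi$ gives $P(X>\pi)=0$, and its right derivative gives $P(X\le a)=g'(a)$ on $[0,\pi)$. The mean is (3.2) at $a=0$. The other assertions are read off from (3.1), since $g'(0)=p_1$ and $g'(1-)=EY$.

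(b) Let $D_i=(X_i\vee q_{n-i})-q_{n-i+1}$. By (3.2) and (2.2), $ED_i=0$. For any rule $t$, telescoping gives
$$
q_n+\sum_{i=1}^{t}D_i\;=\;(X_t\vee q_{n-t})+\sum_{i=1}^{t-1}(X_i-q_{n-i})^+. \tag{3.4}
$$
The left side has mean $q_n$, by (2.1). The right side is at least $X_t$, and equals $X_t$ when $t=t^*$. (Note that $t^*\le n$, as $q_0=0$.) Therefore $EX_t\le q_n=EX_{t^*}$. ∎

**Remark 3.1.** Nonnegativity of $X$ is implicit in the uniqueness assertion of AGS, and cannot be dropped. If $p_1>0$, moving the atom at $0$ to a negative point leaves (3.2) intact.

## 4. Inhomogeneous Branching Processes

Now let generation $i-1$ reproduce according to $Y_i\in\mathcal Y$, with generating function $g_i$ and least fixed point $\pi_i$. Let $X_1,\dots,X_n$ be independent, with $X_i$ attached to $Y_i$ by (3.1). Define
$$
a_n=0,\qquad a_{i-1}=g_i(a_i),\quad i=n,\dots,1.
$$
As in (2.2), $a_i$ is the probability that the line of a given member of generation $i$ fails to reach generation $n$. In particular, $a_0=P(Z_n=0)$.

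**Theorem 4.1.** *We have $V_n\ge P(Z_n=0)$, with equality if and only if $a_i\le\pi_i$ for $i=1,\dots,n$.*

**Proof.** Put $D_i=(X_i\vee a_i)-a_{i-1}$ and $t^*=\min\{i\ge1:X_i\ge a_i\}$. Identity (3.4) holds with $a_i$ in place of $q_{n-i}$, so
$$
EX_t\le a_0+\sum_{i=1}^nP(t\ge i)\,ED_i, \tag{4.1}
$$
with equality for $t=t^*$.

Each $g_i$ maps $[0,1)$ into $(0,1)$, so $0<a_i<1$ for $i<n$. If $a_i\le\pi_i$, then $ED_i=0$ by (3.2). If $a_i>\pi_i$, then $a_i$ lies strictly between the fixed points $\pi_i$ and $1$. In that case $g_i$ is nonlinear, hence strictly convex, and $ED_i=a_i-g_i(a_i)>0$.

Finally, $P(t^*\ge i)=\prod_{j<i}P(X_j<a_j)>0$, because (3.1) is positive at every $x>0$. Thus (4.1) gives $V_n=a_0$ if all $a_i\le\pi_i$, and $EX_{t^*}>a_0$ otherwise. ∎

**Remark 4.1.** Theorem 6.1 of AGS gives equality when $\pi_1\ge\dots\ge\pi_n$. This case is included, since $a_n=0$, and $a_i\le\pi_i$ then implies $a_{i-1}\le\pi_i\le\pi_{i-1}$.

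**Example 4.1.** Let $n=2$, $g_1(s)=(2+3s^2)/5$ and $g_2(s)=(1+s^2)/2$. Here $\pi_1=2/3<\pi_2=1$, so the condition of AGS fails. But $a_1=1/2\le\pi_1$, and therefore $V_2=P(Z_2=0)=11/20$.

## 5. Connection to the First Moment Method

We return to the homogeneous case and locate the stopping problem inside the family tree. The expectation computed below is a standard many-to-one calculation, of the kind underlying the size-biased trees of Lyons, Pemantle and Peres (1995). Decomposition along a longest line of descent appears in Geiger and Kersting (1999). We have not seen these ideas applied to the present correspondence.

By (2.2), $q_k$ increases to $\pi$, which is therefore the probability that the tree is finite. So the event
$$
A=\{Z_n>0\text{ and the tree is finite}\}
$$
has probability $\pi-q_n$.

For an individual $v$, let $H_v$ be the number of generations of its descendants, with $H_v=0$ if $v$ is childless. Given the tree, assign independent *scores* $U_v$, uniform on $(q_k,q_{k+1})$ if $H_v=k$, and uniform on $(\pi,1)$ if $H_v=\infty$. Each interval is used with probability equal to its length, so the score of the founder of a Galton-Watson tree is uniform on $(0,1)$. Moreover,
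$$
U_v\ge q_k\iff H_v\ge k,\qquad\qquad U_v<\pi\iff H_v<\infty. \tag{5.1}
$$
Let $S_v$ be the highest score among the siblings of $v$, or $0$ if it has none.

Since $X_i\le\pi$, it suffices to consider rules that stop whenever they observe $\pi$. The rule $t^*$ of Theorem 3.1 is one of these. Let $v$ belong to generation $i$, where $1\le i\le n$, and let $v_1,\dots,v_i=v$ be its line of descent, the founder omitted. Say that $t$ *selects* $v$ if

1. the values $S_{v_1},\dots,S_{v_i}$ are below $\pi$, and $t$, given them as observations, stops at time $i$; and
2. $S_v<U_v<\pi$.

Let $N_t$ be the number of individuals selected.

**Theorem 5.1.** *For every such rule, $EN_t=\pi-EX_t$. Almost surely, $N_t\ge I(A)$ and $N_{t^*}=I(A)$.*

Taking expectations gives $EX_t\le q_n=EX_{t^*}$ once more, now without using (3.2).

**Proof.** Fix $x_1,\dots,x_i\in[0,\pi)$ and $u\in(0,1)$. Consider lines of descent passing through sibships of sizes $k_1,\dots,k_i$. There are $k_1\cdots k_i$ choices of birth ranks, and each such line is present with probability $p_{k_1}\cdots p_{k_i}$. Given its presence, its last member and all the siblings along it found independent Galton-Watson trees, so their scores are independent and uniform. The expected number of $v$ in generation $i$ with $U_v\le u$ and $S_{v_j}\le x_j$ for all $j\le i$ is therefore
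$$
u\prod_{j=1}^i\sum_{k\ge1}kp_kx_j^{k-1}=u\prod_{j=1}^iF(x_j).
$$
Thus, on $[0,\pi)^i\times(0,1)$, the mean counting measure of the vectors $(S_{v_1},\dots,S_{v_i},U_v)$ agrees with the law of $(X_1,\dots,X_i,U)$, where $U$ is an independent uniform variable. Summing over $i$, and recalling that $X_j<\pi$ for $j<t$, we get
$$
EN_t=P(X_t<U<\pi)=\pi-EX_t.
$$

Define the *leading line* by starting at the founder and always passing to the child of highest score. Ties have probability zero. On $A$, by (5.1), this line reaches generation $n$ and all scores are below $\pi$. Applied to the sibling scores along the line, $t$ stops at exactly one member, and that member is selected. Hence $N_t\ge I(A)$.

Finally, suppose that $t^*$ selects $v$ in generation $i$. Then $U_v>S_v\ge q_{n-i}$, so the line of $v$ reaches generation $n$. The scores of $v$ and of the siblings of $v_1,\dots,v_i$ are below $\pi$, so the tree is finite. Thus $A$ occurs. For $j<i$, the line of $v_j$ also reaches generation $n$, while $t^*$ did not stop at time $j$. It follows that
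$$
U_{v_j}\ge q_{n-j}>S_{v_j}.
$$
So $v$ lies on the leading line, where only one individual is selected. Hence $N_{t^*}=I(A)$. ∎

**Remarks.**

**5.1.** The derivative in (3.1) appears because an observation is the best score among an individual's siblings. A sibship of size $k$ offers $k$ individuals, each with $k-1$ siblings.

**5.2.** On $A$, the rule $t^*$ follows the leading line until a sibling also has descendants in generation $n$, or until time $n$. When $Z_n\ge2$, it therefore stops one generation after the most recent common ancestor of generation $n$.
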